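\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent\textbf{Proof}\hspace{1em}}{\hfill$\Box$\par\medskip}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{Weakly Imbrex Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schillewaert and Van Maldeghem asked for the strong parapolar spaces of diameter 2 and symplectic rank at least 3 that satisfy a weak form of their imbrex axiom. We solve this problem by showing that the weak axiom implies the strong one, with no assumption on the ranks of the symplecta or on the singular subspaces. Hence a strong parapolar space with a symplecton of rank at least 3, in which no point is collinear with exactly one point of a symplecton, is a line Grassmannian, a half-spin geometry $\mathsf{D}_{5,5}$ or a geometry $\mathsf{E}_{6,1}$. We also determine all finite examples of symplectic rank 2, and we relax the tangent space condition for local Mazzocca-Melone sets.
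\end{abstract}

\section{Introduction}

In a Hjelmslev plane, the lines joining a point to two neighboring points far from it are themselves neighbors. Schillewaert and Van Maldeghem \cite{SVM} carried this property over to strong parapolar spaces of diameter 2, where the joining line of two non-collinear points $x,y$ is the symplecton $\xi(x,y)$. They proposed two versions. In both, $x$ is a point collinear with no point of a line $L$, and $y_1,y_2$ are distinct points of $L$.

\begin{itemize}
\item[(Imb)] \em The intersection of $\xi(x,y_1)$ and $\xi(x,y_2)$ is a maximal singular subspace of each of them.
\item[\rm(Imb$^*$)] The intersection of $\xi(x,y_1)$ and $\xi(x,y_2)$ contains a line.
\end{itemize}

An \emph{imbrex geometry} satisfies (Imb) and has no infinite chain of singular subspaces. Those of symplectic rank at least 3 are classified in \cite{SVM}. The classification under (Imb$^*$) is posed as an open problem in Section~5.4 of that paper. Note that (Imb$^*$) asks for as little as possible, since the two symplecta always share $x$. It has a simple reformulation.

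\begin{itemize}
\item[(Pt)] \em No point is collinear with exactly one point of a symplecton.
\end{itemize}

\begin{theorem}\label{main}
For a strong parapolar space $\Gamma$ of diameter $2$, the axioms {\rm(Imb$^*$)}, {\rm(Pt)} and {\rm(Imb)} are equivalent. If they hold, then all symplecta have the same rank $r$, we have $r\leq5$, and $\Gamma$ is as follows.
\begin{itemize}\addtolength{\itemsep}{-0.4\baselineskip}
\item[$(r=5)$] The geometry $\mathsf{E}_{6,1}(\K)$, for a field $\K$.
\item[$(r=4)$] The half-spin geometry $\mathsf{D}_{5,5}(\K)$, for a field $\K$.
\item[$(r=3)$] The line Grassmannian of a projective space of dimension at least $4$, possibly infinite.
\item[$(r=2)$] The direct product of two linear spaces, or a geometry whose symplecta are thick generalized quadrangles. If $\Gamma$ is finite and of the latter kind, then its points are the lines of a Hermitian quadrangle $H(4,q^2)$, and its lines are the planes containing at least two of these.
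\end{itemize}
\end{theorem}

This settles the problem and gives a complete list of the finite examples. We do not classify the infinite examples with thick symplecta of rank 2.

Earlier characterizations of these geometries start from a hypothesis near the top of a symplecton. The theorem of Cohen and Cooperstein \cite{Cohen,CC}, on which the classification in \cite{SVM} rests, and Shult's haircut theorem \cite{Haircut} both forbid a point to be collinear with exactly a submaximal subspace of a symplecton. De Schepper, Schillewaert, Van Maldeghem and Victoor \cite{DSVV} forbid one dimension for the intersection of two symplecta. Axiom (Pt) itself occurs in the work of Kasikova and Shult \cite{KS}, who assume diameter at least 3. Their theorem on the corresponding point residues requires the balls of radius 2 to be geometric hyperplanes, and our residues have diameter 2. So the hypotheses of the first group of theorems have to be derived from (Pt), and that is our main task. The key step is to show that no point is collinear with exactly a line of a symplecton of rank at least 3. The argument is synthetic. As in the lemma of Cohen \cite[Proposition 4.2]{Cohen} and its treatment in \cite{SVM}, what makes it work is that two lines of a singular plane meet.

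Section~\ref{pre} fixes notation. Section~\ref{pairs} studies two symplecta that share a line, and Section~\ref{equiv} proves the equivalence of the axioms. The classifications follow in Sections~\ref{high} and~\ref{two}. Section~\ref{MM} contains the application to Mazzocca-Melone sets.

\section{Preliminaries}\label{pre}

Our reference for standard facts is \cite{Shult}. All geometries are partial linear spaces with at least three points on each line. We write $x\perp y$, and call $x$ and $y$ \emph{collinear}, if they are equal or on a common line. The set of points collinear with all points of a set $A$ is $A^\perp$, and $\<A\>$ is the subspace generated by $A$. Dimensions are projective. Planes and 3-spaces of a parapolar space are always singular.

\subsection{Polar spaces}

Polar spaces are non-degenerate and of finite rank. Non-degeneracy passes to the residue of a singular subspace and to $\{x,y\}^\perp$ for $x\not\perp y$. In particular, if $U\subsetneq V$ are singular subspaces, then $U^\perp\not\subseteq V^\perp$. Two lines are \emph{opposite} if each point of either is collinear with exactly one point of the other. Their \emph{transversals}, the lines meeting both, are pairwise disjoint. In rank at least 2, every point outside $L^\perp$ lies on a line opposite the line $L$, and every singular subspace is disjoint from some line.

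\subsection{Parapolar spaces}

A \emph{strong parapolar space of diameter $2$} is a connected geometry $\Gamma$ with the following properties.
\begin{itemize}\addtolength{\itemsep}{-0.4\baselineskip}
\item[(PPS1)] A point is collinear with no point, one point or all points of a line, and the first case occurs.
\item[(PPS2)] The convex closure $\xi(x,y)$ of two non-collinear points is a polar space of rank at least 2.
\end{itemize}
The sets $\xi(x,y)$ are the \emph{symplecta}, or \emph{symps}. Every line lies in a symp. A symp is determined by any two of its non-collinear points, and it contains all points collinear with both. So two distinct symps meet in a singular subspace. For a point $p$ outside a symp $H$, the set
\[p^H:=p^\perp\cap H\]
is singular too.

\begin{lemma}\label{basic}
\begin{itemize}\addtolength{\itemsep}{-0.4\baselineskip}
\item[$(i)$] If $p\notin H$ and $x\in H\setminus p^\perp$, then $\xi(p,x)\cap H=\<x,x^\perp\cap p^H\>$.
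\item[$(ii)$] Every point of a symp $H$ is collinear with a point outside $H$.
\item[{\rm(Q)}] Let $x_1\perp x_2\perp y_2\perp y_1\perp x_1$ with $x_1\neq x_2$. Then each point of $x_1x_2$ is collinear with some point of $\<y_1,y_2\>$.
\end{itemize}
\end{lemma}
\begin{proof}
In $(i)$, the intersection is singular, and its points collinear with $p$ form a hyperplane of it. By convexity this hyperplane is $x^\perp\cap p^H$. For $(ii)$, take $x\in H$ and $p\notin H$. If $p\not\perp x$, then $\xi(p,x)$ contains a suitable point. Finally, (Q) is clear if $y_1\perp x_2$. Otherwise the four points lie in the polar space $\xi(y_1,x_2)$, and $y_1\neq y_2$.
\end{proof}

\subsection{The axiom (Pt)}

\begin{lemma}\label{easy}
Axiom {\rm(Imb$^*$)} implies {\rm(Pt)}. If every nonempty set $p^H$ is a maximal singular subspace of $H$, then {\rm(Imb)} holds.
\end{lemma}
\begin{proof}
Suppose $p^H=\{y\}$ and take $x\in H\setminus y^\perp$. A point of $py$ collinear with $x$ would lie in $\xi(x,y)=H$, so there is none. Yet $\xi(x,p)\cap\xi(x,y)=\{x\}$ by Lemma~\ref{basic}$(i)$, contrary to (Imb$^*$). For the second assertion, apply Lemma~\ref{basic}$(i)$ to $p=y_2$ and $H=\xi(x,y_1)$, and then with the indices interchanged.
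\end{proof}

In any strong parapolar space, (Pt) already forces diameter 2. Indeed, if $p\perp a$ and $a,x$ are at distance 2, then $p$ is collinear with a line of $\xi(a,x)$, and that line contains a point collinear with $x$.

\begin{lemma}\label{proj}
Assume {\rm(Pt)}, and assume that some symp has rank at least $3$. Then every line lies in such a symp, and all singular subspaces are projective spaces.
\end{lemma}
\begin{proof}
Let $K$ be a line of a symp $H$ of rank at least 3, and let $p\in K^\perp\setminus K$. Then $\<p,K\>$ lies in a symp of rank at least 3: take $H$ if $p\in H$, and otherwise $\xi(p,x)$ with $x\in(H\cap K^\perp)\setminus p^\perp$. By (Pt), every line meeting $H$ lies in such a plane $\<p,K\>$. By connectivity all lines lie in symps of rank at least 3, and hence so do all planes. This yields Veblen's axiom.
\end{proof}

\section{Symplecta sharing a line}\label{pairs}

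In this section $\Gamma$ satisfies (Pt) and has a symp of rank at least 3.

Let $H_1,H_2$ be distinct symps such that $S=H_1\cap H_2$ contains a line. For $x_1\in H_1\setminus S^\perp$, the hyperplane $x_1^\perp\cap S$ of $S$ is the \emph{base} of $x_1$. A point $x_2\in H_2\setminus S$ collinear with $x_1$ is a \emph{mate} of $x_1$, and $x_1$ is \emph{linked} if it has a mate.

Let $x_2$ be a mate of $x_1$. It is collinear with the base, because $x_1^{H_2}$ is singular. If $k\in S$ is outside the base, then no point of $x_1x_2$ is collinear with $k$, since otherwise $x_2\in\xi(x_1,k)=H_1$. Hence mates have the same base, and $x_1^{H_2}$ is generated by the base and $x_2$. If $S$ is a line, then all points of $H_1\setminus S^\perp$ are linked, by (Pt).

\begin{lemma}\label{small}
If $S$ is a line, then $\dim y^{H_2}\leq2$ for all $y\in H_1\setminus S$.
\end{lemma}
\begin{proof}
If $y\notin S^\perp$, then $y^{H_2}$ is a line. So let $y\in S^\perp$. Choose $s\in H_1\setminus S^\perp$ collinear with $y$, and a mate $s'$ of $s$. Then $y\not\perp s'$, and $\xi(y,s')\cap H_2$ has the same dimension as $y^{H_2}$, by Lemma~\ref{basic}$(i)$. The point $s\in\xi(y,s')$ is collinear with at least a hyperplane of this subspace, while $s^{H_2}$ is a line.
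\end{proof}

\begin{lemma}\label{sub}
If $a,b\in H_1$ are collinear linked points with distinct bases, then all points of $ab$ are linked.
\end{lemma}
\begin{proof}
Let $a'$ be a mate of $a$. It is collinear with a hyperplane of $b^{H_2}$ other than the base of $b$, and hence with a mate $b'$ of $b$. As the bases differ, neither $ab$ nor $a'b'$ meets $S^\perp$. Now apply (Q).
\end{proof}

\begin{lemma}\label{exist}
If $S$ is a plane and $K$ is a line of $S$, then some linked point has a base different from $K$.
\end{lemma}
\begin{proof}
Suppose not. Take a point $m\in K$ and two further lines $K_1,K_2$ of $S$ through $m$. Choose $r\in H_1$ with base $K_1$ and $p\in H_2$ with base $K_2$. Neither is linked, so $F=\xi(r,p)$ meets $H_1$ in the line $rm$ and $H_2$ in the line $pm$.

Take $t\in H_1$ collinear with $r$ but not with $m$. Then $t^F$ is a line through $r$. Let $t'$ be its point collinear with $p$. This is a mate of $t$ for the pair $H_1,F$, so $t'\not\perp m$ and $t'^{H_1}=rt$. Also, $t'^{H_2}$ is a line through $p$. Now choose successively
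\begin{gather*}
x\in K_1\text{ with }x\perp t,\qquad g\in t'^{H_2}\text{ with }g\perp x,\\
s\in K_2\text{ with }s\perp g,\qquad t_0\in rt\text{ with }t_0\perp s.
\end{gather*}
We have $x\neq m$, so $g\neq p$ and $g\not\perp m$. Hence $s\neq m$, so $t_0\neq r$ and $t_0\not\perp m$. The line $rt$ misses $S$, so $t'$ is collinear with neither $x$ nor $s$.

The symp $\xi(t',x)$ contains $g,t_0,r$, and the symp $\xi(t',s)$ contains $g,t_0,p$. If $g\not\perp t_0$, then both equal $\xi(r,p)=F$, whereas $x\notin F$. So $g\perp t_0$. Thus $t_0$ and $g$ are mates, and their base does not contain $m$. This is a contradiction.
\end{proof}

The following lemma is our main tool.

\begin{lemma}\label{TL}
Let $A=a_1a_2$ and $B=b_1b_2$ be lines such that no point of $A$ is collinear with a point of $B$, and suppose that $S_0=A^\perp\cap B^\perp$ contains a line. Put $H_i=\xi(a_i,b_i)$ and $S=H_1\cap H_2$. Then
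\[S\cap a_1^\perp=S\cap b_1^\perp=S_0\quad\text{and}\quad\dim S\geq3.\]
\end{lemma}
\begin{proof}
No symp contains one of $A,B$ and meets the other. So $a_2,b_2\notin H_1$ and $a_1,b_1\notin H_2$, and $S$ misses $A$ and $B$. Clearly $S_0\subseteq S$. Since $a_1^{H_2}$ and $a_2^{H_1}$ are singular, a point of $S$ collinear with one of $a_1,a_2$ lies in $A^\perp$. The same holds for $B$. Suppose $y\in S$ lies in $A^\perp$ but not in $B^\perp$. Then $b_i$ is collinear with a point $a_i'\neq y$ of $ya_i$. The line $a_1'a_2'$ meets $A$, and by (Q) the common point is collinear with a point of $B$, a contradiction. By symmetry, the first assertion follows.

Now assume $\dim S\leq2$. We may move $a_i$ or $b_i$ along a line joining it to a point of $S_0$, as long as it stays outside $S_0$. This changes neither the hypotheses nor $H_i$ and $S_0$. Likewise, mates remain mates when moved along lines to a point of their base.

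\smallskip
\emph{Step 1. We may assume that there are two pairs of mates $s_1,s_2$ and $r_1,r_2$, with $s_i,r_i\in H_i$, and a point $k\in S_0$ such that}
\[k\perp r_i,\qquad k\not\perp s_i,\qquad a_i,b_i,r_i\perp s_i,\qquad r_i\perp b_i\qquad(i=1,2).\]
If $S_0\neq S$, then $S$ is a plane and $b_1,b_2$ are mates with base $S_0$. Lemma~\ref{exist} gives mates $s_1,s_2$ whose base misses some $k\in S_0$. Move $a_i$ and $b_i$ along $ka_i$ and $kb_i$ until they are collinear with $s_i$, and put $r_i=b_i$.

If $S_0=S$, then (Pt) or Lemma~\ref{exist} gives pairs of mates $s_1,s_2$ and $r_1,r_2$ with distinct bases. Take $k$ in the base of $r_1$ only, and $m$ in the base of $s_1$ only. Move $a_i,b_i,r_i$ along their lines to $k$ until they are collinear with $s_i$. Then move $b_i$ along $mb_i$ until it is collinear with $r_i$.

\smallskip
We have $s_1\not\perp b_2$, since otherwise $b_2\in\xi(s_1,k)=H_1$. Similarly $s_2\not\perp b_1$. So $s_1b_1$ and $s_2b_2$ are opposite lines of the symp $E=\xi(s_1,b_2)$, and $k\notin E$. Let $t_1t_2$, with $t_i\in s_ib_i$, be a transversal other than $s_1s_2$ and $B$. Then $t_1,t_2$ are mates whose base misses $k$, and $r_i\perp t_i$.

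\smallskip
\emph{Step 2. For each $u\in s_1s_2$, the symp $H_u=\xi(u,k)$ contains a point $u'\in t_1t_2$, collinear with $u$, such that $uu'$ meets $B$.}

The symp $H_u$ contains $k$ and the base of $s_1$, and hence $S$. Choose $n$ in the base of $t_1$ but not in that of $r_1$. By (Q), $u$ is collinear with a point $r\in r_1r_2$, and $r$ is collinear with a point $u'\in t_1t_2$. As $r\perp k$, we have $r\in H_u$. As $r\not\perp n$ and $u'\perp n$, we have $u'\in\xi(r,n)=H_u$. The distinct points $u,u'$ lie in the singular subspace $E\cap H_u$.

Let $b$ be the point of $uu'$ collinear with $k$, and suppose $b\notin B$. Then $\<b,B\>\subseteq k^E$ is a plane, and it contains a point $y$ collinear with $s_1$ and $s_2$. So $y\in\{s_1,b_2\}^\perp\cap\{s_2,b_1\}^\perp$. By non-degeneracy, this set contains a point $y'\not\perp y$. But $y'$ is collinear with $t_1,t_2,u,u'$, and so with all of $\<b,B\>$. This contradiction shows that $b\in B$.

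\smallskip
\emph{Step 3.} Let $a_i'\neq k$ be the point of $ka_i$ collinear with $t_i$. The lines $A$ and $A'=a_1'a_2'$ of the plane $\<k,A\>$ have a common point $a$. By (Q), $a$ is collinear with some $u\in s_1s_2$. Let $u'$ and $b\in B$ be as in Step~2. Again by (Q), $u'$ is collinear with some $a'\in A'$. Both $a$ and $a'$ lie in $H_u=\xi(u,k)=\xi(u',k)$. If $a\neq a'$, then $H_u$ contains $\<k,a,a'\>\supseteq A$ as well as $b$, which is impossible. If $a=a'$, then $a$ is collinear with $u$ and $u'$, hence with $b$. This is impossible too.
\end{proof}

\section{Equivalence of the imbrex axioms}\label{equiv}

Up to Theorem~\ref{key}, we keep the assumptions of Section~\ref{pairs}. For a line $L$, the \emph{residue} $\Gamma_L$ has as points the planes through $L$, and as lines the 3-spaces through $L$. We denote a point of $\Gamma_L$ by any \emph{representative}, that is, any point of the plane off $L$. A symp $H\supseteq L$ induces a polar space $H_L$. Property (Q) holds in $\Gamma_L$, and Lemma~\ref{TL} applies to any two lines of $\Gamma_L$ with no collinear pair of points.

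\begin{lemma}\label{maxplane}
If $T$ is a symp of rank at least $4$ and $p^T=L$ is a line, then the plane $\<p,L\>$ lies in no $3$-space.
\end{lemma}
\begin{proof}
We work in $\Gamma_L$, where $p$ is collinear with no point of $T_L$, and $T_L$ has rank at least 2. Let $C$ be the set of points of $\Gamma_L$ collinear with $p$ and distinct from it. Assume that $C\neq\emptyset$.

For $v\in T_L$ put $G_v=\xi(p,v)$. This symp meets $T$ precisely in the plane $\<L,v\>$. Every other symp containing $\<p,L\>$ meets $T$ precisely in $L$. For $c\in C$ put
\[N(c)=\{v\in T_L: c\in G_v\}.\]
This is the set of points of $T_L$ collinear with some point of the line $pc$. We call $y\in C$ \emph{flat} if the singular subspace $U_y=y^\perp\cap T_L$ contains a line. We prove five claims.

\smallskip
(a) \emph{If $y$ is flat, then $N(y)=U_y$.}

Suppose $v\in N(y)\setminus U_y$, and take $v'\in U_y$ collinear with $v$. Then $v'\notin G_v$, while $v'$ is collinear with the non-collinear points $v,y$ of $G_v$. This is absurd.

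\smallskip
(b) \emph{If $|N(c)|\geq3$, then $pc$ contains a flat point, and so $N(c)$ is singular.}

Let $v_1,v_2,v_3\in N(c)$ be distinct, and let $x_i\in pc$ be collinear with $v_i$. If two of the $x_i$ coincide, then that point is flat. Suppose they are distinct, and consider in $\Gamma$ the pair $G_{v_1},T$. The representatives of $x_2$ and $x_3$ are linked with base $L$. Those of $p$ have base $L$ and are not linked. By Lemma~\ref{exist}, some $u\in G_{v_1}$ is linked with another base. Then $u^\perp$ meets the 3-space $\<L,p,c\>$ in a plane not containing $L$. So we can choose representatives $p,x_2,x_3$ on a line in $u^\perp$. In the plane $\<u,x_2,x_3\>$, take a line through $p$ that misses $u$ and $x_2$. It meets $ux_2$ and $ux_3$ in points $a$ and $b$, which are linked by Lemma~\ref{sub}. Their bases differ, since a common base would also be the base $L$ of $p$, whereas $a\notin L^\perp$. Lemma~\ref{sub} now shows that $p$ is linked, a contradiction.

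\smallskip
(c) \emph{If a line $X$ of $T_L$ misses $N(c)$, then some flat point is collinear with $c$ and with all of $X$.}

By Lemma~\ref{TL}, some point of $\Gamma_L$ is collinear with all points of $pc$ and $X$. It is flat by definition.

\smallskip
(d) \emph{If $y$ is flat and $c\in C$ is not collinear with $y$, then $\xi(y,c)=G_v$ for some $v\in U_y\cap N(c)$.}

The symp $\xi(y,c)$ contains $\<p,L\>$. Since $\dim y^T\geq3$, Lemma~\ref{small} shows that it meets $T$ in more than $L$. Now use (a).

\smallskip
(e) \emph{Let $y$ be flat, let $X\subseteq U_y$ be a line, and let $X'$ be a line of $T_L$ opposite $X$. Then there is a flat point $y'\perp y$, $y'\neq y$, with $X'\subseteq U_{y'}$. Moreover, if $v\in X$ and $c\in C\cap G_v$ is not collinear with $y$, then $c$ is collinear with no point of $yy'$, and $|N(c)|\geq3$.}

The line $X'$ misses $U_y$, so $y'$ exists by (a) and (c). By (Q), each point of $yy'$ is collinear with a point of every transversal of $X$ and $X'$, and hence is flat. As $v\notin U_{y'}$, we have $y'\notin G_v=\xi(c,y)$. So $c$ is collinear with no point $z\in yy'$, and the symps $\xi(c,z)$ are pairwise distinct. By (d) they give at least three points of $N(c)$.

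\smallskip
We can now conclude. By (b), each set $N(c)$ is singular or has at most two points, so it misses some line of $T_L$. By (c) there is a flat point $y_1$. Take a line $X\subseteq U_{y_1}$, a point $v\in X$ and a line $X'$ opposite $X$. Let $y_2$ be given by (e).

Choose $c_1\in C\cap G_v$ not collinear with $y_1$. By (e) and (b), we may assume that $c_1$ is flat. By (d) and (a), we have $\xi(c_1,y_2)=G_w$ with $w\in U_{y_2}\cap U_{c_1}$. Since $y_2\notin G_v$, we have $w\neq v$, so $Z=vw$ is a line of $U_{c_1}$. Choose $u\in X'$ not collinear with $v$, and a line $Z'\ni u$ of $T_L$ opposite $Z$. Let $c_2$ be given by (e), applied to $c_1,Z,Z'$.

Let $z\in y_1y_2$. By (e), $z\not\perp c_1$. By (Q), $z$ is collinear with some $v'\in Z$, so $z\in G_{v'}$. Hence (e), applied to $c_1$, shows that $z$ is collinear with no point of $c_1c_2$. So Lemma~\ref{TL} applies to the lines $y_1y_2$ and $c_1c_2$, with
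\[\xi(y_1,c_1)=G_v\quad\text{and}\quad\xi(y_2,c_2)=G_u.\]
It shows that $G_v\cap G_u$ is larger than $\<p,L\>$, and so contains some $c\in C$. If $c\not\perp y_1$, then $|N(c)|\geq3$ by (e). If $c\perp y_1$, then Lemma~\ref{TL} also gives $c\perp c_1$ and $c\perp y_2$, so $c\in G_w$ and $u,v,w\in N(c)$. In both cases $N(c)$ is singular by (b). But it contains the non-collinear points $u$ and $v$.
\end{proof}

The next lemma produces the situation that Lemma~\ref{maxplane} forbids.

\begin{lemma}\label{up}
Let $H$ be a symp of rank at least $3$, and suppose that $p^H$ is a line for some point $p$. Then there are a line $N\subseteq H$ and a symp $T\supseteq N$ of rank at least $4$ such that one of the following holds.
\begin{itemize}\addtolength{\itemsep}{-0.4\baselineskip}
\item[$(i)$] Some $y\in H$ has $y^T=N$.
\item[$(ii)$] We have $T\cap H=N$, and some $w\in T$ has $w^H=N$.
\end{itemize}
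\end{lemma}
\begin{proof}
Put $L=p^H$ and take $z\in(H\cap L^\perp)\setminus L$. The symp $H'=\xi(p,z)$ meets $H$ in the plane $\<L,z\>$. By Lemma~\ref{exist}, some $t\in H$ is linked for this pair, with a base $K_0\neq L$. The symp $F=\xi(p,t)$ meets $H$ in the line $N$ joining $t$ to $K_0\cap L$. The plane $t^{H'}$ contains a point $g\notin H$ collinear with $p$, and then $g\in F$. Take $x\in K_0\setminus L$. Then $x\in H_N$ and $g\in F_N$ are collinear points of $\Gamma_N$, and $g^H=\<N,x\>$ by Lemma~\ref{small}. Choose $y\in H_N$ not collinear with $x$. Then $y\not\perp g$.

\smallskip
\emph{Case 1: $y^F=N$.} The symp $G=\xi(g,y)$ meets $F$ in the plane $\alpha=\<N,g\>$, and $x\notin F\cup G$. By Lemma~\ref{exist} there are mates $s\in F$ and $s'\in G$ with a base $K\neq N$. Take $n\in N\setminus K$. The lines $nx$ and $ss'$ lie in $K^\perp$.

Suppose that no point of $nx$ is collinear with a point of $ss'$. By Lemma~\ref{TL}, the intersection of $F=\xi(n,s)$ and $\xi(x,s')$ has dimension at least 3. So $s'$ is collinear with a plane of it, which must be $s'^F=\<K,s\>$. Then $\xi(x,s')$ contains the line $ss'$, a contradiction.

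So some $s''\in ss'$ is collinear with a point of $nx$, and this point is not $n$. The symp $T=\xi(n,s'')$ contains the 3-space $\<\alpha,x\>$. Hence it has rank at least 4 and differs from $F$ and $G$. In particular $s''\neq s'$ and $y\notin T$.

Suppose $y$ is collinear with some $y''\in T\setminus N$. Moving $y$ and $y''$ along their lines to $n$, we may assume $y\perp s'$ and $y''\perp s''$. By (Q), $s$ is collinear with a point $y'\in yy''$. As $y'\perp n$, we have $y'\in F$, so $y'\in y^F=N$. But then $y\in y'y''\subseteq T$, a contradiction. Thus $(i)$ holds.

\smallskip
\emph{Case 2: $y$ is collinear with some $y^*\in F\setminus N$.} The lines $X=xg$ and $Y=yy^*$ of $\Gamma_N$ are disjoint, since a common point would lie in $\xi(x,y)=H$. Some $x_1\in X$ is collinear with a point of $Y$. This is clear if $g\perp y^*$. Otherwise it follows from Lemma~\ref{TL}, because $\xi(x,y)\cap\xi(g,y^*)=H\cap F$ is a line.

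Take mates $s\in H$ and $s^*\in F$, with base $m$, and a point $k\in N\setminus\{m\}$. Choose the representatives so that $x,y\perp s$ and $g,y^*\perp s^*$, with $x_1\in xg$. By (Q), $x_1$ is collinear with some $u\in ss^*$, and $u$ with some $y_1\in yy^*$. Put $T=\xi(u,k)$. It contains $N$, $x_1$ and $y_1$.

If $u\neq s$, then $s$ and $u$ are mates for the pair $H,T$. Their base is collinear with $s^*$ and $k$, so it lies in $F\cap H=N$. Hence $T\cap H=N$. Similarly, $T\cap F=N$ if $u\neq s^*$. In particular, $T$ does not contain $Y$. It follows that $x_1\perp y_1$, since otherwise $T=\xi(x_1,y_1)$ would contain a second point of $Y$. So $T$ has rank at least 4. Also $u\neq s$, because $x\not\perp y$. Hence $T\cap H=N$.

Let $w$ be a third point of $x_1y_1$, and suppose that $w$ is collinear with some $w'\in H\setminus N$. In the plane $\<u,x_1,y_1\>$, take a line through $w$ that misses $u$ and $x_1$. It meets $ux_1$ in $u_1$ and $uy_1$ in $u_2$. By (Q), $u_1$ and $u_2$ have mates $s_1\in sx$ and $s_2\in sy$ for the pair $T,H$. Both differ from $s$, as $s^T=mu$. Moving $w'$ along $kw'$, we may assume $w'\perp s_1$. By (Q), the line $u_2^H=ms_2$ meets the line $s_1w'$, and the latter misses $N$. Hence $s_1$ is collinear with two points of $ms_2$, and so with $s_2$. Then $x$ and $y$ lie in the singular subspace $\<s,s_1,s_2\>$, a contradiction. Thus $(ii)$ holds.
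\end{proof}

\begin{theorem}\label{key}
If $H$ is a symp of rank at least $3$, then $p^H$ is never a line.
\end{theorem}
\begin{proof}
Suppose otherwise and apply Lemma~\ref{up}. If $H$ has rank at least 4, then the plane $\<y,N\>$ of case $(i)$ lies in a 3-space of $H$, and the plane $\<w,N\>$ of case $(ii)$ lies in a 3-space of $T$. Both contradict Lemma~\ref{maxplane}. So the theorem holds in rank at least 4. If $H$ has rank 3, then in both cases some point of $H$ is collinear with exactly a line of $T$. We have just excluded this.
\end{proof}

\begin{cor}\label{equivalent}
In a strong parapolar space $\Gamma$ of diameter $2$, the axioms {\rm(Imb$^*$)}, {\rm(Pt)} and {\rm(Imb)} are equivalent. If they hold, then every nonempty set $p^H$ is a maximal singular subspace of $H$, and all symps have the same rank.
\end{cor}
\begin{proof}
Clearly (Imb) implies (Imb$^*$). By Lemma~\ref{easy}, it suffices to derive the last two assertions from (Pt). We use induction on the rank of $H$, for all $\Gamma$ simultaneously. The case of rank 2 is (Pt) itself.

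Let $H$ have rank at least 3. Then so do all symps. Indeed, by Lemma~\ref{proj}, a symp of rank 2 would meet a symp of larger rank in a line, and a linked point would contradict Theorem~\ref{key}. So for each point $x$, the lines and planes through $x$ form a strong parapolar space $\Gamma_x$ of diameter 2. Its symps are the residues of the symps through $x$. By Theorem~\ref{key}, $\Gamma_x$ satisfies (Pt). By (Pt) in $\Gamma$, each point of $\Gamma_x$ is collinear with some point of each symp of $\Gamma_x$. Taking $x\in p^H$, the induction hypothesis shows that $p^H$ is maximal in $H$.

Next let distinct symps $H,H'$ meet in a subspace $S$ containing a line. For $p\in H'\setminus S^\perp$, the set $p^H$ is nonempty and has dimension at most $\dim S$. So $S$ is maximal in $H$, and likewise in $H'$. Hence $H$ and $H'$ have the same rank. If two symps share a point, then they contain non-coplanar lines through it, and so each shares a line with a common third symp. Connectivity completes the proof.
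\end{proof}

\section{Symplectic rank at least 3}\label{high}

We use the following consequence of the theorem of Cohen and Cooperstein, which is Corollary~4.2 of \cite{SVM}. \emph{The imbrex geometries of symplectic rank $r\geq3$ are the line Grassmannians of projective spaces of finite dimension at least $4$ $(r=3)$, the geometries $\mathsf{D}_{5,5}(\K)$ $(r=4)$ and the geometries $\mathsf{E}_{6,1}(\K)$ $(r=5)$.}

It remains to remove the chain condition. For $r=3$ we recover the projective space from two families of maximal singular subspaces, which is the classical method for Grassmannians (cf.~\cite{Cohen}).

\begin{lemma}\label{three}
If $\Gamma$ satisfies {\rm(Pt)} and its symps have rank $3$, then $\Gamma$ is the line Grassmannian of a projective space of dimension at least $4$.
\end{lemma}
\begin{proof}
Fix a line $K$ and a symp $H\supseteq K$. Then $K$ lies in a second symp. To see this, take $q\notin H$ collinear with a point $x\in K$, and a point $z\in(H\cap K^\perp)\setminus q^\perp$, with $z\in K$ if $q\notin K^\perp$. Then $K\subseteq\xi(q,z)$.

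No symp contains a 3-space, so collinearity is an equivalence relation on $\Gamma_K$. It has at least two classes. By Lemma~\ref{TL}, at most one class has more than one element. By Corollary~\ref{equivalent}, every symp through $K$ meets every class. As there are two such symps, at most one class is a singleton. Hence $K$ lies in exactly two maximal singular subspaces. One is a \emph{maximal plane}. The other has dimension at least 3, and we call it a \emph{star}. Each symp through $K$ has exactly two planes through $K$: the maximal plane, and a plane in the star.

A star $A$ and a maximal plane $\pi$ through a point $x$ share a line. Indeed, take lines $K_1\subseteq A$ and $K_2\subseteq\pi$ through $x$. If they are equal or coplanar, the claim is clear. Otherwise they lie in a symp. Its residue at $x$ is a grid, in which $\pi$ and the plane in $A$ belong to different reguli, so they meet.

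Two stars $A,B$ share at most one point, and we show that they share one. Take $a\in A$ and $b\in B$. Suppose $a\not\perp b$ and put $G=\xi(a,b)$. For $q\in A\setminus\{a\}$, either $q\in G$, or the 3-space $\<q,q^G\>$ contains $aq$ and so lies in $A$. In both cases $A\cap G$ contains a line. So we may assume $a\perp b$ and $a\neq b$. The maximal plane through $ab$ then meets $A$ and $B$ in lines, and these lines meet.

So the stars are the points of a linear space $\Pi$ whose lines are the points of $\Gamma$. The stars meeting a maximal plane $\pi$ form a subspace of $\Pi$, isomorphic to the dual of $\pi$. The sides of a triangle of $\Pi$ are mutually collinear points of $\Gamma$ in no common star, so they span a maximal plane. Hence $\Pi$ is a projective space, and the lines $A\cap\pi$ of $\Gamma$ are its line pencils. As stars have dimension at least 3, we have $\dim\Pi\geq4$.
\end{proof}

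\begin{theorem}
If $\Gamma$ satisfies {\rm(Imb$^*$)} and has a symp of rank at least $3$, then $\Gamma$ is the line Grassmannian of a projective space of dimension at least $4$, or $\mathsf{D}_{5,5}(\K)$, or $\mathsf{E}_{6,1}(\K)$. Conversely, these geometries satisfy {\rm(Imb$^*$)}.
\end{theorem}
\begin{proof}
We use induction on the common rank $r$ of the symps. For $r=3$ apply Lemma~\ref{three}. If $r=4$, then each $\Gamma_x$ is the line Grassmannian of a projective space $\Pi$. Each point of $\Gamma_x$ is collinear with a point of each symp, so each line of $\Pi$ meets each 3-space. Hence $\dim\Pi=4$. If $r\geq5$, then each $\Gamma_x$ is $\mathsf{D}_{5,5}(\K)$ or $\mathsf{E}_{6,1}(\K)$, by induction. In all cases the singular subspaces of $\Gamma$ have bounded dimension. By Corollary~\ref{equivalent}, $\Gamma$ is an imbrex geometry, and the result quoted above applies.

That result also gives the converse, except in infinite dimension. There (Pt) holds because a line meeting a 3-space in a point meets a whole plane's worth of its lines.
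\end{proof}

\section{Symplectic rank 2}\label{two}

Now let $\Gamma$ satisfy (Pt), with symps of rank 2. Following \cite{SVM}, we call the maximal singular subspaces \emph{blocks}, and we let $\Delta$ be the geometry of points and blocks. The next lemma is in Section~3 of \cite{SVM} under the chain condition. We include a proof without it.

\begin{lemma}
The geometry $\Delta$ is a generalized quadrangle, and a block that meets a symp meets it in a line.
\end{lemma}
\begin{proof}
Blocks exist by Zorn's lemma. Two blocks share at most one point, since no symp contains a plane. So a point outside a block $B$ is collinear with at most one point of $B$. Let $x\in B\cap H$ and $q\in B\setminus\{x\}$. Either $xq\subseteq H$, or $q^H$ is a line through $x$, which then lies in $B$. This is the second assertion. Finally, if $p\notin B$ is not collinear with $x\in B$, then $p$ is collinear with a point of the line $B\cap\xi(p,x)$.
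\end{proof}

Hence each symp is a subquadrangle of $\Delta$, and both have the same number $t+1$ of lines through each point. If $t=1$, then $\Delta$ is a grid. By (Q), collinearity between two disjoint blocks preserves lines, so $\Gamma$ is the direct product of two linear spaces. Conversely, such a product satisfies (Pt). If $t\geq2$, then all symps are thick.

We need four facts about a finite thick generalized quadrangle of order $(s,t)$. They are 1.2.3, 2.2.1, 1.4.1 and 5.5.1 of \cite{PT}. A \emph{hyperbolic line} is a set $\{x,y\}^{\perp\perp}$ with $x\not\perp y$.
\begin{itemize}\addtolength{\itemsep}{-0.4\baselineskip}
\item[(F1)] We have $t\leq s^2$.
\item[(F2)] A proper subquadrangle of order $(s',t)$ satisfies $s\geq s't$.
\item[(F3)] A hyperbolic line with $h+1$ points satisfies $ht\leq s^2$.
\item[(F4)] If $(s,t)=(q^2,q^3)$ and all hyperbolic lines have at least $q+1$ points, then the quadrangle is $H(4,q^2)$.
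\end{itemize}

\begin{theorem}\label{finite}
If $\Gamma$ is finite and $t\geq2$, then $\Delta$ is dual to some $H(4,q^2)$, and the lines of $\Gamma$ correspond to the planes containing at least two lines of $H(4,q^2)$.
\end{theorem}
\begin{proof}
Let $\Delta$ have order $(s,t)$. Let $L=x_1x_2$ be a line of $\Gamma$, with $q+1$ points say. A symp containing $L$ has order $(q,t)$. So $s\geq qt$ by (F2) and $t\leq q^2$ by (F1). In particular, no block is a line.

Let $B_1\ni x_1$ and $B_2\ni x_2$ be blocks not containing $L$. We claim that each $x\in L$ lies in a block that meets all blocks meeting both $B_1$ and $B_2$. This is essentially the argument of \cite[Lemma 3.6]{SVM}. We may assume $x\neq x_1,x_2$. For $y_1\in B_1\setminus\{x_1\}$, let $y_2\in B_2$ be collinear with $y_1$. By (Q), $x$ is collinear with a point $y\in y_1y_2$. Let $y_1',y_2',y'$ be a second such triple, with $x_1\notin y_1y_1'$. The symp $\xi(y_1,y_2')$ contains $y$ and $y'$. It does not contain $x_1$, and so not $x$ either. Hence $y\perp y'$, and $x,y,y'$ lie in one block. If $x_1\in y_1y_1'$, we compare both triples with a third one. The claim follows.

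In the dual of $\Delta$, which has order $(t,s)$, the hyperbolic line through $B_1$ and $B_2$ therefore has $h+1\geq q+1$ points. With (F3) we get
\[q^2t\leq qs\leq hs\leq t^2\leq q^2t.\]
So $t=q^2$, $s=q^3$ and $h=q$. In particular, $q$ does not depend on $L$. Any two disjoint blocks occur as $B_1,B_2$ for some $L$, so the dual of $\Delta$ is $H(4,q^2)$ by (F4). As $h=q$, the set $L$ consists of the lines of $H(4,q^2)$ joining one point to a hyperbolic line. These are its lines in one plane.
\end{proof}

This geometry does satisfy (Imb), by \cite[Section 3]{SVM}. The proof of Theorem~\ref{main} is complete.

\section{Local Mazzocca-Melone sets}\label{MM}

\subsection{A weaker condition on tangent spaces}

We recall the setting of \cite[Section 5]{SVM}. Let $X$ be a spanning point set of a finite-dimensional projective space. Let $\Xi$ be a family of at least two $(d+1)$-spaces, each meeting $X$ in a polar space of rank $r\geq2$. Assume that any two points of $X$ not on a line inside $X$ lie in a member $[x,y]$ of $\Xi$, and that distinct members of $\Xi$ meet inside $X$. Then $X$ is a strong parapolar space of diameter 2.

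Let $x\in X$ be collinear with no point of a line $L\subseteq X$. Axiom (LMM3) of \cite{SVM} requires that all the tangent $d$-spaces $T_x([x,y])$, $y\in L$, together span a space of dimension at most $2d-r+1$. Theorem~5.1 of \cite{SVM} then concludes that $X$ is a projection of a Segre variety, of a line Grassmann variety, of $\mathcal{D}_{5,5}(\K)$ or of $\mathcal{E}_{6,1}(\K)$.

\begin{cor}
The same conclusion holds if one only requires that any two of the spaces $T_x([x,y])$, $y\in L$, span a space of dimension at most $2d-1$.
\end{cor}
\begin{proof}
Two such tangent spaces share a line, and this line lies in $X$. So (Imb$^*$) holds, and $X$ is an imbrex geometry by Corollary~\ref{equivalent}. The proof of \cite[Theorem 5.1]{SVM} uses (LMM3) only to obtain this.
\end{proof}

The bound cannot be relaxed further, since two $d$-spaces through $x$ always span a space of dimension at most $2d$.

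\subsection{The remaining case}

Theorem~\ref{main} leaves open only the infinite geometries with thick symps of rank 2. The examples given in \cite{SVM} all come from Moufang quadrangles, and by Theorem~\ref{finite} the quadrangle $\Delta$ is Moufang in the finite case. Our proof of this depends on counting, and we do not know whether $\Delta$ is always Moufang.

\begin{thebibliography}{9}
\bibitem{Cohen} A. M. Cohen, On a theorem of Cooperstein, \emph{European J. Combin.} \textbf{4} (1983), 107--126.
\bibitem{CC} A. M. Cohen and B. N. Cooperstein, A characterization of some geometries of Lie type, \emph{Geom. Dedicata} \textbf{15} (1983), 73--105.
\bibitem{DSVV} A. De Schepper, J. Schillewaert, H. Van Maldeghem and M. Victoor, On exceptional Lie geometries, \emph{Forum Math. Sigma} \textbf{9} (2021), e2.
\bibitem{KS} A. Kasikova and E. E. Shult, Point-line characterizations of Lie geometries, \emph{Adv. Geom.} \textbf{2} (2002), 147--188.
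\bibitem{PT} S. E. Payne and J. A. Thas, \emph{Finite Generalized Quadrangles}, second edition, European Mathematical Society, 2009.
\bibitem{SVM} J. Schillewaert and H. Van Maldeghem, Imbrex geometries, \emph{J. Combin. Theory Ser. A} \textbf{127} (2014), 286--302. Numbering as in arXiv:1309.3304.
\bibitem{Shult} E. E. Shult, \emph{Points and Lines: Characterizing the Classical Geometries}, Springer, 2011.
\bibitem{Haircut} E. E. Shult, Parapolar spaces with the ``haircut'' axiom, \emph{Innov. Incidence Geom.} \textbf{15} (2017), 265--286.
\end{thebibliography}

\end{document}
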